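\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\etal}{\emph{et al.}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}

\title{\MakeUppercase{Sleeves, Bridges, and Point Location}\\
       \MakeUppercase{in Connected Planar Subdivisions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of a theorem of Collette, Dujmovi\'c, Iacono,
Langerman, and Morin on point location under a known query distribution.
A connected planar subdivision with $n$ vertices is preprocessed, in
$O(n\log n)$ time, into a structure of size $O(n)$ that answers a query
with $\tilde H+O(\tilde H^{1/2}+1)$ expected point-line comparisons, where
$\tilde H$ is the expected cost of the best linear decision tree.  As in
the original proof, the problem is reduced to point location in a Steiner
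triangulation of nearly minimum entropy.  Here that triangulation is
obtained from the trapezoidal decomposition using only weighted medians and
convex hulls of sorted points, and its entropy is bounded by one
application of Gibbs' Inequality.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A point location structure for a planar subdivision $G$ takes a query point
$q$ and names the face of $G$ in which $q$ lies.\footnote{A \emph{planar
subdivision} is a finite graph drawn in the plane with non-crossing straight
edges.  Its \emph{faces} are the components of the complement of the
drawing, and it is \emph{connected} if the graph is.  A query on a vertex or
edge may be answered with any incident face.  Logarithms are base 2.}
For subdivisions with $n$ vertices, structures with $O(n)$ size and
$O(\log n)$ query time date from the 1980s \cite{egs86,k83,st86}.  Seidel
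and Adamy \cite{sa00} later brought the worst-case number of point-line
comparisons down to $\log n+O(\sqrt{\log n})$.

One can do better when $q$ is drawn from a known distribution $D$.  The
entropy $H=\sum_F\Pr(F)\log(1/\Pr(F))$, summed over the faces $F$, is then a
lower bound on the expected number of comparisons.  When the faces are
triangles, Iacono \cite{i04} and Arya, Malamatos, and Mount \cite{amm07}
achieve $O(H+1)$ comparisons, and Arya, Malamatos, Mount, and Wong
\cite{ammw07} achieve $H+O(H^{1/2}+1)$.

When faces have many sides, $H$ may be unattainable, and the appropriate
benchmark is the infimum $\tilde H$ of the expected costs of linear decision
trees for point location in $G$.  For connected subdivisions, Collette
\etal\ \cite{cdilm09} obtain $\tilde H+O(\tilde H^{2/3}+1)$ comparisons with
$O(n)$ space and $O(n\log n)$ preprocessing time.  The journal version of
their paper \cite{cdilm12} lowers the exponent to $1/2$.  Bose \etal\
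\cite{bose1,bose2} and Afshani, Barbay, and Chan \cite{abc17} treat
disconnected subdivisions, and Cheng and Lau \cite{cl17,cl20} treat
self-adjusting and dynamic versions of the problem.  These later results
lose at least a constant factor in the query time, so they do not yield the
theorem of Collette \etal

The current paper gives a simpler proof of that theorem, with the exponent
$1/2$.  We keep the plan of Collette \etal, which is to compute a
triangulation of nearly minimum entropy and hand it to the structure of
Arya \etal\ \cite{ammw07}.  We also keep their insight that it is enough for
each triangle inside a face to meet only $k^{O(1)}$ of the computed triangles
that have probability at least $2^{-k}$.  (Hershberger and Suri \cite{hs95}
give triangulations with an unweighted form of this property.)  The work
lies in building such a triangulation and bounding its entropy, and we
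replace both steps.

The construction in \cite{cdilm09} splits a face by geodesic triangles that
halve its probability, runs a second recursion inside the resulting
pseudotriangles, and interleaves another kind of split to control the
running time.  It is analyzed through a tree with three kinds of nodes and a
division of the triangles into large and small groups.  Our construction
has no shortest paths or pseudotriangles.  We glue trapezoids into
$x$-monotone \emph{sleeves} by a local rule, and split each sleeve
recursively at a weighted median, drawing two lines, called \emph{bridges},
at each split.  The recursion is analyzed with one fact: if a line is above
a bridge at the split, then it stays above the bridge on at least one side
of the split.  The entropy bound takes a few lines, and $D$ is accessed only
by asking for probabilities of triangles.

The tools themselves are old.  Chiang, Preparata, and Tamassia \cite{cpt96}
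use heavy paths \cite{st83} to cut faces into monotone sleeves in a dynamic
data structure.  The recursion on bridges is that of the convex hull
algorithm of Kirkpatrick and Seidel \cite{ks86}, with Mehlhorn's weighted
splitting rule \cite{m75}, and our level-by-level count is akin to the
analysis of that algorithm in \cite{abc17}.  Keeping only the most probable
triangles, which is how we reach linear size, is a device found in
\cite{cl17,cl20,im11}.  Our contribution is the way these tools are combined.

Section~\ref{sec:prelim} fixes the model and notation.
Section~\ref{sec:tri} constructs and analyzes the triangulation, and
Section~\ref{sec:pl} deduces the point location theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a connected planar subdivision with $n\ge2$ vertices.  We
also write $G$ for the union of its vertices and edges.

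\paragraph{The Bounding Box.}
Choose coordinates in which no edge of $G$ is vertical.  Let $B$ be an
axis-parallel rectangle that contains $G$, whose left side passes through a
vertex of $G$, and whose other sides avoid $G$.  Then
$G^+=G\cup\partial B$ is connected.  We regard non-vertical lines as affine
functions of $x$.

\paragraph{Free Polygons and Triangulations.}
An open convex polygon is \emph{free} if it is contained in $B$ and disjoint
from $G$.  Each free polygon lies in a single face.  A \emph{triangulation of
$G$} is a finite set of pairwise disjoint free triangles whose closures cover
$B$.  The triangles may have their corners anywhere and need not meet edge to
edge.

\paragraph{Linear Decision Trees.}
A \emph{linear decision tree} $T$ is a finite binary tree in which each
internal node compares the query point with a line.  The points that reach a
leaf of depth $d$ form the intersection of $d$ halfplanes, called the
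\emph{region} of the leaf.  The tree \emph{answers point location queries in
$G$} if each leaf is labelled with a face that contains the interior of its
region.\footnote{This is the property on which the proof of
\cite[Theorem~4]{cdilm09} also relies.  If every edge borders two different
faces, then it holds for any tree whose answers are correct.  For an edge
with the same face on both sides, it is a convention saying that the edge may
not be ignored.  Without that convention connectivity would be no
restriction, since any subdivision can be made connected by adding such
edges.}  We write $\mu_D(T)$ for the expected depth of the leaf reached by a
point drawn from $D$.

\paragraph{Probability.}
As in \cite{cdilm09}, sets of area zero have probability zero under $D$, and
the probability of a triangle can be computed in constant time.  If
$\Pr(B)=1$, then a random point almost surely lies in exactly one triangle of
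a triangulation $\Delta$, and the \emph{entropy} of $\Delta$ is
$H(\Delta)=\sum_{t\in\Delta}\Pr(t)\log(1/\Pr(t))$.  Triangles of probability
zero are omitted from all such sums.  We bound entropies with the following
standard consequence of the concavity of the logarithm
\cite[Chapter~2]{ct06}.

\begin{thm}[Gibbs' Inequality]\label{thm:gibbs}
If the numbers $z(t)>0$ satisfy $\sum_{t\in\Delta}z(t)\le1$, then
\[
   H(\Delta)\le\sum_{t\in\Delta}\Pr(t)\log(1/z(t)) \enspace .
\]
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Triangulations of Nearly Minimum Entropy}\label{sec:tri}

In this section we assume that $\Pr(B)=1$.  We build a triangulation $\Delta$
with $O(n\log n)$ triangles, show that its entropy is nearly minimum, and
then reduce its size to $O(n)$.

\subsection{The Triangulation $\Delta=\Delta(G,D)$}

\paragraph{Sleeves.}
From each vertex of $G$, draw vertical segments up and down through the
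interior of $B$ until they hit $G^+$.  Call these open segments \emph{doors}.
They cut $B\setminus G^+$ into $N=O(n)$ open trapezoids, some of which may be
triangles.  This is the usual trapezoidal decomposition, and a plane sweep
computes it in $O(n\log n)$ time.

Each door joins a trapezoid on its left to a trapezoid on its right.  Since
$G$ has no vertical edge, the door is the whole common boundary of these two
trapezoids, less its endpoints.  The graph with the trapezoids as nodes and
the doors as edges is a forest.  Indeed, a cycle would give a simple closed
curve that avoids $G^+$ and crosses some door exactly once.  This curve would
separate the endpoints of that door, both of which lie in the connected set
$G^+$.

Root each tree of the forest arbitrarily, and let $W(\tau)$ be the total
probability of the trapezoid $\tau$ and its descendants.  \emph{Glue} $\tau$
to its parent $\sigma$ if
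\begin{enumerate}
\item[(i)] $W(\tau)>W(\sigma)/2$, and
\item[(ii)] $\sigma$ is a root, or the doors from $\sigma$ to $\tau$ and from
$\sigma$ to its parent are on opposite sides of $\sigma$.
\end{enumerate}
By (i), a trapezoid is glued to at most one child.  By (ii), if it is glued
to both a child and its parent, then one is on its left and the other is on
its right.  The glued components are therefore paths that run from left to
right.  We call them \emph{sleeves}, and identify a sleeve with the union of
its trapezoids and the doors between them.

\paragraph{Bridges.}
Give each trapezoid $\tau$ the \emph{weight} $\Pr(\tau)+1/N$, so that the
total weight is 2.  For each sleeve $S$ we build a binary tree $T_S$ whose
nodes are runs of consecutive trapezoids of $S$.  The root is all of $S$.  In
a node $v$, choose a trapezoid $\tau_v$ such that the part of $v$ to its left
and the part of $v$ to its right each have at most half the weight of $v$.
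These two parts, when non-empty, are the children of $v$.  Let $I_v$ be the
open interval of $x$-coordinates spanned by $v$, and let $m_v$ be the
midpoint of the interval spanned by $\tau_v$.

A line \emph{clears the floor} of $v$ if it is on or above the bottom side of
every trapezoid in $v$.  Take the upper convex hull of the bottom corners of
these trapezoids, and let $L_v$ be the line through the hull edge that
crosses $x=m_v$ (see Figure~\ref{fig:bridge}).  Then $L_v$ clears the floor
of $v$.  Any line that does so is on or above both ends of that hull edge, so
\begin{equation}\label{eq:bridge}
   e(m_v)\ge L_v(m_v)
   \quad\text{for every line $e$ that clears the floor of $v$.}
\end{equation}
Define $U_v$ symmetrically, from the lower convex hull of the top corners.
The lines $L_v$ and $U_v$ are the \emph{bridges} of $v$.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=1.1]
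  \fill[black!15] (0,-0.2)--(0,0.2)--(1,0.7)--(2,0.3)--(3,1.3)--(4,0.4)
     --(5.2,0.2)--(6,1.0)--(7,0.3)--(8,0.55)--(9,0.1)--(9,-0.2)--cycle;
  \draw[thick] (0,0.2)--(1,0.7)--(2,0.3)--(3,1.3)--(4,0.4)
     --(5.2,0.2)--(6,1.0)--(7,0.3)--(8,0.55)--(9,0.1);
  \draw (0,1.6)--(9,0.7) node[right] {$L_v$};
  \draw[dashed] (0,1.09)--(9,2.17) node[right] {$e$};
  \draw[dotted,thick] (4.6,2.2)--(4.6,-0.2) node[below] {$m_v$};
  \fill (3,1.3) circle (1.5pt) (6,1.0) circle (1.5pt);
\end{tikzpicture}
\end{center}
\caption{A line $e$ that clears the floor of $v$ can pass below the bridge
$L_v$ on only one side of $m_v$.}
\label{fig:bridge}
\end{figure}

\paragraph{Cells.}
Let $f_v=\min_u L_u$ and $g_v=\max_u U_u$, where $u$ ranges over the proper
ancestors of $v$.  At the root, $f_v=+\infty$ and $g_v=-\infty$.  The
\emph{core} $K_v$ and the \emph{cell} $Z_v$ of $v$ are
\[
   K_v=\{(x,y): x\in I_v,\ f_v(x)<y<g_v(x)\}
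   \qquad\text{and}\qquad
   Z_v=\Bigl(\tau_v\cup\bigcup_{\text{$c$ child of $v$}}K_c\Bigr)
        \setminus K_v \enspace .
\]
Each $L_u$ in the minimum clears the floor of $v$, and symmetrically for each
$U_u$, so $K_v\subseteq S$.  Hence $Z_v$ lies in the part of $S$ over $I_v$.
Informally, the core is the region that earlier bridges have already shown to
be inside $S$, and the cell is what $v$ adds to it.  We obtain $\Delta$ by
triangulating every cell of every sleeve, as in the following proof.

\begin{lem}\label{lem:build}
The set $\Delta$ is a triangulation of $G$, has $O(n\log n)$ triangles, and
can be computed in $O(n\log n)$ time.  The cell of a node of depth $j$
contributes $O(j+1)$ triangles, each of probability at most $2^{1-j}$.
\end{lem}

\begin{proof}
Let $q=(x,y)$ be a point in a trapezoid $\tau_u$ of a sleeve $S$.  The nodes
$v$ with $x\in I_v$ form the path from the root of $T_S$ to $u$.  The root has
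an empty core.  Along the path $f_v$ only decreases and $g_v$ only increases,
so once $q$ is in a core it is in all later ones.  Thus $q$ belongs to exactly
one cell, that of the last node on the path whose core misses $q$.  So, apart
from points on doors, the cells partition $B\setminus G^+$.

Let $v$ have depth $j$.  Its cell is the union of at most three sets, lying
over disjoint intervals.  Each is the region between the graphs of two
functions minus the region between the graphs of two others, and these
functions are piecewise linear with at most $j+1$ pieces.  Cut such a set
vertically at all the breakpoints, and then at the $O(1)$ crossings between
each two consecutive breakpoints.  This leaves $O(j+1)$ slabs, each containing
at most two trapezoids of the set, and we split these along diagonals.  The
resulting open triangles lie in $S$, so they are free.  Given the bridges, it
takes $O(j+1)$ time to compute $f_c$ and $g_c$ for the children $c$ of $v$
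and to do this cutting.

The weight of $v$ is at least $1/N$ and at most $2^{1-j}$.  Hence
$\Pr(Z_v)\le2^{1-j}$ and $j\le1+\log N$.  There are $N$ nodes in all, so
$O(n\log n)$ triangles are produced, in $O(n\log n)$ time.  Finally, the
corners of the trapezoids in $v$ are already sorted by $x$-coordinate, so
$\tau_v$, $L_v$, and $U_v$ can be found in time linear in the length of the
run.  This adds $O(n)$ time for each of the $O(\log n)$ depths.
\end{proof}

\subsection{The Cells Met by a Free Triangle}

We now show that a free triangle meets few probable sleeves, and that within
a sleeve it meets few cells of each depth.

\begin{lem}\label{lem:sleeves}
Let $t^*$ be a free triangle and let $k\ge1$ be an integer.  Then $t^*$ meets
at most $2k+3$ sleeves of probability at least $2^{-k}$.  Moreover, if $t^*$
meets a sleeve $S$, then $t^*\cap S$ is a convex polygon with at most 5
vertices.
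\end{lem}

\begin{proof}
Each vertical cross-section of $t^*$ lies in a single trapezoid or door.  From
left to right, these trapezoids and doors form a path $\pi$ in the forest.  A
sleeve $S$ is also a path, and two paths in a forest intersect in a path.
Therefore $t^*\cap S$ is the intersection of $t^*$ with a vertical slab, which
proves the second claim.

Let $\tau_0$ be the node of $\pi$ nearest the root, and let
$\tau_0,\tau_1,\ldots$ be either of the two parts of $\pi$ that descend from
it.  This part enters a new sleeve at $\tau_i$ exactly when $\tau_i$ is not
glued to $\tau_{i-1}$.  That sleeve lies in the subtree of $\tau_i$, so its
probability is at most $W(\tau_i)$.  If $i\ge2$, then $\tau_{i-2}$ and
$\tau_i$ are on opposite sides of $\tau_{i-1}$, so (ii) holds and it is (i)
that fails: $W(\tau_i)\le W(\tau_{i-1})/2$.  Since $W$ never increases on the
way down, the $h$th new sleeve has probability at most $2^{1-h}$, which is
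less than $2^{-k}$ for $h>k+1$.  The two parts of $\pi$ and the sleeve of
$\tau_0$ give a total of at most $2(k+1)+1$.
\end{proof}

\begin{lem}\label{lem:cells}
Let $t^*$ be a free triangle and let $S$ be a sleeve.  Then $t^*$ meets the
cells of at most $10j+2$ nodes of depth $j$ in $T_S$.
\end{lem}

\begin{proof}
Let $C=t^*\cap S$.  Call a node $v$ \emph{low} if $C$ has a point $(x,y)$ with
$x\in I_v$ and $y\le f_v(x)$, and \emph{high} if $C$ has a point with
$x\in I_v$ and $y\ge g_v(x)$.  Since $Z_v$ avoids $K_v$, a node whose cell
meets $t^*$ is low or high.  By symmetry, it suffices to show that the number
$a_j$ of low nodes of depth $j$ is at most $5j+1$.

The intervals of the nodes of depth $j$ are disjoint, so by
Lemma~\ref{lem:sleeves} at most 5 of them contain the $x$-coordinate of a
vertex of $C$.  Let $v$ be a low node of depth $j$ whose interval does not.
Then $C$ extends over all of $I_v$, and is bounded below there by a single
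line $e$.  Since $C\subseteq S$, this line clears the floor of $v$.  By
\eqref{eq:bridge}, the affine function $e-L_v$ is non-negative at $m_v$, and
hence on the whole of one side of $m_v$.  If $c$ is a child of $v$ on that
side, then every $(x,y)\in C$ with $x\in I_c$ satisfies
\[
    y>e(x)\ge L_v(x)\ge f_c(x) \enspace ,
\]
so $c$ is not low.  Thus all but at most 5 of the low nodes of depth $j$ have
at most one low child.  The parent of a low node is low, so
$a_{j+1}\le a_j+5$, and $a_0\le1$.
\end{proof}

\subsection{The Entropy of $\Delta$}

Suppose we are told which triangle of some other triangulation contains the
query point.  By the last two lemmas, $O(\log k)$ further bits suffice to name
the triangle of $\Delta$ that contains it, if that triangle has probability
about $2^{-k}$.  Gibbs' Inequality turns this into a bound on $H(\Delta)$.

\begin{lem}\label{lem:entropy}
For every triangulation $\Delta^*$ of $G$,
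\[
   H(\Delta)\le H(\Delta^*)+O(\log(H(\Delta^*)+2)) \enspace .
\]
\end{lem}

\begin{proof}
Let $k\ge1$.  A triangle of $\Delta$ with probability at least $2^{-k}$ lies
in a sleeve of probability at least $2^{-k}$ and, by Lemma~\ref{lem:build}, in
the cell of a node of depth at most $k+1$.  By
Lemmas~\ref{lem:build}--\ref{lem:cells}, a free triangle meets at most
\[
   (2k+3)\sum_{j=0}^{k+1}(10j+2)\cdot O(j+1)\le\gamma k^4
\]
such triangles, where $\gamma$ is an absolute constant.  For $t\in\Delta$ with
$\Pr(t)>0$, set
\[
   k(t)=1+\lfloor\log(1/\Pr(t))\rfloor
   \qquad\text{and}\qquad
   z(t)=\frac{1}{2\gamma\,k(t)^6}
        \sum_{t^*\in\Delta^*:\ t^*\cap t\ne\emptyset}\Pr(t^*) \enspace .
\]
Since $\Pr(t)\ge2^{-k(t)}$, exchanging the order of summation gives
\[
   \sum_t z(t)\le\sum_{t^*\in\Delta^*}\Pr(t^*)
      \sum_{k\ge1}\frac{\gamma k^4}{2\gamma k^6}<1 \enspace .
\]
Now let $t\in\Delta$ and $t^*\in\Delta^*$ be the triangles containing a random
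point.  They intersect, so $z(t)\ge\Pr(t^*)/(2\gamma\,k(t)^6)$.  By
Theorem~\ref{thm:gibbs}, Jensen's Inequality, and $\E[k(t)]\le H(\Delta)+1$,
\[
  H(\Delta)\le\E[\log(1/z(t))]
           \le H(\Delta^*)+\log(2\gamma)+6\log(H(\Delta)+1) \enspace .
\]
The last term is at most $H(\Delta)/2+O(1)$, so
$H(\Delta)\le2H(\Delta^*)+O(1)$.  Substituting this into the last term proves
the lemma.
\end{proof}

To reach linear size, we discard the improbable triangles.

\begin{thm}\label{thm:tri}
Let $G$ be a connected planar subdivision with $n$ vertices, and let $D$
satisfy $\Pr(B)=1$.  In $O(n\log n)$ time one can compute a triangulation
$\Delta'$ of $G$ with $O(n)$ triangles such that every triangulation
$\Delta^*$ of $G$ satisfies
\[
   H(\Delta')\le H(\Delta^*)+O(\log(H(\Delta^*)+2)) \enspace .
\]
\end{thm}

\begin{proof}
Compute $\Delta$ and keep its triangles of probability at least $1/n$.  There
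are at most $n$ of them.  Their sides and the edges of $G^+$ do not cross, so
their union is a plane graph with $O(n)$ vertices.  Compute the trapezoidal
decomposition of this graph in $O(n\log n)$ time, and split each trapezoid
outside the kept triangles into at most two triangles.  These $m=O(n)$ new
triangles and the kept ones form $\Delta'$.

The new triangles have the same total probability, $p$, as the discarded ones.
The discarded triangles contribute at least $p\log n$ to $H(\Delta)$.  By
concavity, the new ones contribute at most $p\log(m/p)\le p\log n+O(1)$ to
$H(\Delta')$, or nothing if $p=0$.  Hence $H(\Delta')\le H(\Delta)+O(1)$, and
Lemma~\ref{lem:entropy} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Point Location in Connected Planar Subdivisions}\label{sec:pl}

The remaining steps follow Collette \etal\ \cite{cdilm09}.  We search
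$\Delta'$ with the same structure for triangulations that they use.%
\footnote{Theorem~\ref{thm:ammw} is applied in \cite{cdilm09}, as here, to
triangles that need not meet edge to edge.  This case reduces to the
edge-to-edge case: place inside each triangle a copy shrunk by a symbolic
infinitesimal, give the copy all of the triangle's probability, and
triangulate the ring between the two.  This uses $O(m)$ triangles in all.}

\begin{thm}[Arya, Malamatos, Mount, and Wong \cite{ammw07}]\label{thm:ammw}
Let $\Delta$ be a partition of a rectangle into $m$ triangles, each given with
its probability under a query distribution on the rectangle.  In $O(m\log m)$
time one can build a structure of size $O(m)$ that finds the triangle
containing a query point with $H(\Delta)+O(H(\Delta)^{1/2}+1)$ expected
point-line comparisons.
\end{thm}

On the other side, every decision tree yields a triangulation whose entropy is
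not much more than the cost of the tree.

\begin{lem}\label{lem:tree}
Suppose that $\Pr(B)=1$, and let $T^*$ be a linear decision tree that answers
point location queries in $G$.  Then $G$ has a triangulation $\Delta^*$ with
\[
    H(\Delta^*)\le\mu_D(T^*)+\log(\mu_D(T^*)+2) \enspace .
\]
\end{lem}

\begin{proof}
Intersect the region of a leaf of depth $d$ with $B$.  The interior of the
result is empty or is a free polygon with at most $d+4$ sides.  Cut it into at
most $d+2$ triangles $t$, and give each the value $z(t)=2^{-d}/(d+2)$.  Doing
this at every leaf produces $\Delta^*$.  The numbers $2^{-d}$ sum to at most 1
over the leaves of a binary tree, so $\sum_t z(t)\le1$.  By
Theorem~\ref{thm:gibbs}, $H(\Delta^*)\le\E[d+\log(d+2)]$, where $d$ is the
depth reached by a random point.  Jensen's Inequality finishes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a connected planar subdivision with $n$ vertices and let $D$ be a
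query distribution on $\R^2$.  In $O(n\log n)$ time one can build a point
location structure $R$ for $G$, of size $O(n)$, whose expected number of
point-line comparisons satisfies
\[
    \mu_D(R)\le\mu_D(T^*)+O(\mu_D(T^*)^{1/2}+1)
\]
for every linear decision tree $T^*$ that answers point location queries in
$G$.
\end{thm}

\begin{proof}
Let $p=\Pr(B)$ and let $D'$ be $D$ conditioned on $B$.  (If $p=0$, let $D'$ be
uniform on $B$.)  Apply Theorem~\ref{thm:tri} to $G$ and $D'$, label each
triangle of $\Delta'$ with its face of $G$ by a plane sweep, and apply
Theorem~\ref{thm:ammw} to $\Delta'$.  This takes $O(n\log n)$ time, and the
result has size $O(n)$.  A query first makes at most 4 comparisons to decide
whether $q\in B$.  If not, it reports the outer face.  Otherwise it locates
$q$ in $\Delta'$ and reports the label.

Write $\mu=\mu_D(T^*)$ and $\mu'=\mu_{D'}(T^*)$, so that $p\mu'\le\mu$.  By
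Theorem~\ref{thm:tri} and Lemma~\ref{lem:tree}, the entropy of $\Delta'$ under
$D'$ is at most $\mu'+O(\log(\mu'+2))$.  Theorem~\ref{thm:ammw} now gives
\[
   \mu_D(R)\le4+p\bigl(\mu'+O(\sqrt{\mu'}+1)\bigr)
           \le\mu+O(\sqrt{\mu}+1) \enspace ,
\]
where the last step uses $p\sqrt{\mu'}\le\sqrt{p\mu'}\le\sqrt{\mu}$.
\end{proof}

Taking the infimum over $T^*$ gives the bound
$\tilde H+O(\tilde H^{1/2}+1)$.  Since $\mu^{1/2}\le\mu^{2/3}+1$,
Theorem~\ref{thm:main} also implies \cite[Theorem~4]{cdilm09}.

\end{document}
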